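\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\HS{HS}
\DeclareMathOperator\HH{HH}
\DeclareMathOperator\Ho{H}
\DeclareMathOperator\Hdg{Hdg}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\cl{cl}
\newcommand\pr{\mathrm{pr}}
\newcommand\id{\mathrm{id}}
\newcommand\field{\mathbf{k}}
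\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\RR{\mathbf{R}}
\newcommand\LL{\mathbf{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\sym{\mathfrak{S}}
\newcommand\forms{\boldsymbol{\Omega}}

\title{Hochschild cohomology of Hilbert schemes of points\\ without the McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the formula of Belmans, Fu and Krug for the Hochschild--Serre cohomology, and in particular the Hochschild cohomology, of Hilbert schemes of points on a surface. It uses neither the theorems of Bridgeland--King--Reid and Haiman, nor Hodge modules.

  We decompose the diagonal of the Hilbert scheme by counting dimensions, and let the resulting cycles act on differential forms, linearly over the symmetric product. The companion formula for symmetric quotient stacks, in any dimension and with coefficients, is obtained separately from a Koszul complex, without the orbifold Hochschild--Kostant--Rosenberg theorem.
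\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Hochschild--Serre cohomology of Hilbert schemes}
Let $S$ be a smooth projective surface. Taken together for all $n$, the cohomology groups of the Hilbert schemes $\Hilb^nS$ form a symmetric algebra on infinitely many copies of the cohomology of $S$ \cite{GS}. Belmans, Fu and Krug discovered that Hochschild cohomology obeys a similar rule, in which the copies are twisted by different powers of the canonical bundle. The rule is expressed through the \emph{Hochschild--Serre cohomology} of a smooth proper variety or orbifold $Y$ of dimension $d_Y$,
\begin{equation}
  \label{eq:HS}
  \HS_k(Y):=\Ext^*_{Y\times Y}\bigl(\Delta_*\cO_Y,\Delta_*\omega_Y^{\otimes k}[kd_Y]\bigr),\qquad k\in\ZZ,
\end{equation}
which is Hochschild cohomology for $k=0$ and Hochschild homology for $k=1$. The purpose of this paper is to give a simpler proof of their main result \cite[Theorem~A]{BFK}.

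\begin{alphatheorem}[Corollary~\ref{cor:HS-hilb}]
  \label{thm:A}
  Let $S$ be a smooth projective surface over a field of characteristic zero, and let $k\in\ZZ$. There is an isomorphism of bigraded vector spaces
  \begin{equation}
    \label{eq:A}
    \bigoplus_{n\geq0}\HS_k(\Hilb^nS)t^n\cong\Sym^\bullet\Bigl(\bigoplus_{i\geq1}\HS_{1+(k-1)i}(S)t^i\Bigr).
  \end{equation}
\end{alphatheorem}

We know of two earlier proofs, and both rest on deep theorems. The one in \cite{BFK} replaces $\Hilb^nS$ by the stack $[S^n/\sym_n]$. This step needs the derived McKay correspondence \cite{BKR}, Haiman's $n!$ theorem \cite{Haiman}, and the derived invariance of \eqref{eq:HS} for orbifolds. The stack is then handled by the orbifold Hochschild--Kostant--Rosenberg theorem \cite{ACH}, which comes from derived algebraic geometry. The second proof, by Fu \cite{Fu}, applies Saito's decomposition theorem for Hodge modules to the Hilbert--Chow morphism $\mu\colon\Hilb^nS\to S^{(n)}=S^n/\sym_n$. It also covers non-algebraic surfaces, which we do not consider.

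We use none of these theorems. Like Fu, we deduce Theorem~\ref{thm:A} from a description of $\RR\mu_*\Omega^p$. For a partition $\nu=(\nu_1,\dots,\nu_\ell)$ of $n$, of length $\ell=\ell(\nu)$, put $S^\nu:=S^{\ell}$ and $r(\nu):=n-\ell$. Let $G_\nu\subseteq\sym_\ell$ be the group permuting equal parts, and let $\pi_\nu\colon S^\nu\to S^{(n)}$ send $(x_j)_j$ to $\sum_j\nu_jx_j$.

\begin{alphatheorem}[Theorem~\ref{thm:direct-image}]
  \label{thm:B}
  If the base field is algebraically closed and $S$ is connected, then for all $n$ and $p$
  \begin{equation}
    \label{eq:B}
    \RR\mu_*\Omega^p_{\Hilb^nS}\cong\bigoplus_{\nu\vdash n}\bigl(\pi_{\nu,*}\Omega_{S^\nu}^{p-r(\nu)}\bigr)^{G_\nu}[-r(\nu)]
    \quad\text{in }\Db(S^{(n)}).
  \end{equation}
\end{alphatheorem}

Over $\mathbb{C}$ this is, up to notation, what Hodge modules are used for in \cite{Fu}. Our proof has two steps. A dimension count shows that the incidence cycles in $S^\nu\times\Hilb^nS$ decompose the diagonal (Proposition~\ref{prop:diagonal}). The class of a subvariety in Hodge cohomology is annihilated by its ideal, so these cycles define morphisms in $\Db(S^{(n)})$ (Lemma~\ref{lem:lift}). Theorem~\ref{thm:A} follows by tensoring \eqref{eq:B} with a line bundle.

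About Hilbert schemes we only quote three classical facts: they are smooth and irreducible, $\mu$ is crepant, and the punctual Hilbert scheme is irreducible of dimension $n-1$. The general tools are intersection theory, the Hochschild--Kostant--Rosenberg theorem for varieties, and the cycle class in Hodge cohomology.

\paragraph{Earlier work}
The incidence cycles and the identities of Proposition~\ref{prop:diagonal} are due to de Cataldo and Migliorini \cite{dCM02}, and so is the idea of approaching them through cycles of maximal dimension. Their proof uses the intersection number computed by Ellingsrud and Str\o mme \cite{ES}. We give a complete proof without it: only its non-vanishing matters, and this turns out to be automatic. Correspondences replace Hodge modules in \cite{dCM04}, for cohomology with constant coefficients. Using them to compare higher direct images of coherent sheaves is the method of Chatzistamatiou and R\"ulling \cite{CR}. Our contribution is to combine these ideas in the derived category of $S^{(n)}$, where one is free to twist.

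\subsection{Symmetric quotient stacks}
In \cite{BFK}, Theorem~\ref{thm:A} is a consequence of a formula for the stacks $[\Sym^nX]:=[X^n/\sym_n]$. We do not need that formula for Hilbert schemes, but it has a short proof too. For $F\in\Db(X)$, write $F^{\{n\}}\in\Db([\Sym^nX])$ for $F^{\boxtimes n}$ with its permutation action. Write $F^{\langle i\rangle}\in\Db(X)$ for the summand of $F^{\otimes i}$ invariant under cyclic permutation of the factors. The following is \cite[Theorem~3.9 and Theorem~C]{BFK}.

\begin{alphatheorem}[Theorem~\ref{thm:stack} and Corollary~\ref{cor:HS-stack}]
  \label{thm:C}
  Let $X$ be a smooth proper variety over a field of characteristic zero. For every $F\in\Db(X)$,
  \begin{equation}
    \label{eq:C1}
    \bigoplus_{n\geq0}\HH_*([\Sym^nX],F^{\{n\}})t^n\cong\Sym^\bullet\Bigl(\bigoplus_{i\geq1}\HH_*(X,F^{\langle i\rangle})t^i\Bigr).
  \end{equation}
  In particular, for every $k\in\ZZ$,
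  \begin{equation}
    \label{eq:C2}
    \bigoplus_{n\geq0}\HS_k([\Sym^nX])t^n\cong\Sym^\bullet\Bigl(\bigoplus_{i}\HS_{1+(k-1)i}(X)t^i\Bigr),
  \end{equation}
  where $i$ runs over all positive integers if $(k-1)d_X$ is even, and over the odd ones otherwise.
\end{alphatheorem}

Here the simplification is that the Hochschild complex of the stack need not be split. Restriction to the fixed loci is a canonical morphism. It is therefore equivariant, and one can check locally that it is an isomorphism. For trivial coefficients this reduction to fixed loci is a theorem of Baranovsky \cite{Baranovsky}, and the local check is the usual Koszul calculation for a linear action. The passage from fixed loci to symmetric powers follows \cite{BFK}. The case $F=\cO_X$ has been extended to dg categories by Nordstr\"om \cite{Nordstrom} and by Anno, Baranovsky and Logvinenko \cite{ABL}; it corresponds to $k=1$.

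\paragraph{Conventions}
The base field $\field$ has characteristic zero. Varieties are equidimensional, but need not be geometrically connected. Tensor products of complexes are derived, and Chow groups have rational coefficients. As in \cite{BFK}, Hochschild homology is graded cohomologically. Symmetric powers obey the Koszul sign rule for the cohomological degree, and $t$ contributes no sign. Sections~\ref{sec:hilb} and~\ref{sec:stack} are independent of each other.

\section{Hochschild homology with coefficients and correspondences}
\subsection{Hochschild homology with coefficients}
Let $Y$ be a smooth proper variety, or the quotient stack of one by a finite group. Put $\cC_Y:=\LL\Delta^*\Delta_*\cO_Y$. The \emph{Hochschild homology with coefficients} in $E\in\Db(Y)$ is
\begin{equation}
  \label{eq:HH}
  \HH_*(Y,E):=\Ho^*(Y\times Y,\Delta_*\cO_Y\otimes\Delta_*E)\cong\Ho^*(Y,\cC_Y\otimes E).
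\end{equation}
The derived dual of $\Delta_*\cO_Y$ is $\Delta_*\omega_Y^\vee[-d_Y]$, and therefore
\begin{equation}
  \label{eq:HS-HH}
  \HS_k(Y)\cong\HH_*\bigl(Y,\omega_Y^{\otimes(k-1)}[(k-1)d_Y]\bigr).
\end{equation}
When $Y$ is a variety, the Hochschild--Kostant--Rosenberg theorem \cite{Yekutieli} states that
\begin{equation}
  \label{eq:HKR}
  \cC_Y\cong\forms_Y:=\bigoplus_{p\geq0}\Omega_Y^p[p]\quad\text{in }\Db(Y).
\end{equation}

\subsection{Symmetric powers}
The symmetric algebras in Theorems~\ref{thm:A} and~\ref{thm:C} both arise as follows. We write $X^\nu:=X^{\ell(\nu)}$.

\begin{lemma}
  \label{lem:sym}
  Let $X$ be a smooth proper variety and let $E_1,E_2,\ldots\in\Db(X)$. Then
  \begin{equation}
    \bigoplus_{n\geq0}\bigoplus_{\nu\vdash n}\Ho^*(X^\nu,E_{\nu_1}\boxtimes\dots\boxtimes E_{\nu_\ell})^{G_\nu}t^n
    \cong\Sym^\bullet\Bigl(\bigoplus_{i\geq1}\Ho^*(X,E_i)t^i\Bigr).
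  \end{equation}
\end{lemma}

\begin{proof}
  If $\nu$ has $\lambda_i$ parts equal to $i$, then $G_\nu=\prod_i\sym_{\lambda_i}$. By the K\"unneth formula the summand for $\nu$ is $\bigotimes_i\Sym^{\lambda_i}(\Ho^*(X,E_i)t^i)$. Now sum over all finitely supported sequences $(\lambda_i)_i$.
\end{proof}

\subsection{The action of correspondences on differential forms}
Assume that $\field$ is algebraically closed. Fix a projective variety $B$, and consider smooth irreducible projective varieties $Y,Y',Y''$ with morphisms $f,f',f''$ to $B$. A \emph{correspondence} from $Y$ to $Y'$ is an element of $\CH_*(Y\times_BY')$. Correspondences are composed by the rule
\begin{equation}
  \beta\alpha:=\pr_{13,*}\,\delta^!(\alpha\times\beta)\in\CH_*(Y\times_BY''),
\end{equation}
where $\delta^!$ is refined pullback along the diagonal of $Y'$; see \cite[\S\S6.2, 16.1]{Fulton}. Composition is associative, the diagonal $\id_Y$ is the unit, and $\dim\beta\alpha=\dim\alpha+\dim\beta-d_{Y'}$. It commutes with restriction to open subsets $U\subseteq B$. We write $Y_U:=f^{-1}(U)$.

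For a closed subset $W$ of a smooth quasi-projective variety $P$, put $\Hdg_W(P):=\bigoplus_{p,q}\Ho^q_W(P,\Omega_P^p)$, and omit $W$ if $W=P$. These groups have pullbacks, cup products, and functorial pushforwards along morphisms which are proper on the support \cite[\S2]{CR}. Pushforward along an open immersion is excision. Pushforward along a proper morphism $h\colon P\to Q$, with $e=d_P-d_Q$, is induced by the \emph{Gysin morphisms}
\begin{equation}
  \RR h_*\Omega_P^{p+e}[e]\to\Omega_Q^p\quad\text{in }\Db(Q).
\end{equation}
These are Grothendieck dual to the pullback of forms, and commute with restriction to open subsets of $Q$. We use the cycle class in the following form; see \cite[\S3.1]{CR} for (i), and \cite[\S1.3]{CR} for its formal consequence (ii).

\begin{theorem}[Chatzistamatiou--R\"ulling]
  \label{thm:CR}
  \leavevmode
  \begin{enumerate}
    \item[(i)] There are homomorphisms $\cl\colon\CH_*(W)\to\Hdg_W(P)$, with $\cl(P)=1$, which commute with refined pullback, products and pushforward. A subvariety $Z$ of codimension $c$ has its class in $\Ho^c_Z(P,\Omega^c_P)$.
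    \item[(ii)] For $U\subseteq B$ open and $\alpha$ a correspondence from $Y$ to $Y'$, define
    \begin{equation}
      \label{eq:action}
      \alpha_U\colon\Hdg(Y_U)\to\Hdg(Y'_U),\qquad x\mapsto\pr_{2,*}\bigl(\pr_1^*x\cup\cl(\alpha|_U)\bigr).
    \end{equation}
    Then $(\beta\alpha)_U=\beta_U\circ\alpha_U$, and the graph of an automorphism $g$ of $Y$ over $B$ acts as $(g^{-1})^*$.
  \end{enumerate}
\end{theorem}

In order to twist by line bundles from $B$, we need the maps \eqref{eq:action} to come from a single morphism of complexes of $\cO_B$-modules. The first half of the next proof recalls the fundamental class of Grothendieck and El Zein \cite{ElZein}.

\begin{lemma}
  \label{lem:lift}
  Let $Z\subseteq Y\times_BY'$ be an integral closed subscheme, and put $r:=d_{Y'}-d_Z$. For every $p$ there is a morphism
  \begin{equation}
    \phi_Z\colon\RR f_*\Omega_Y^p\to\RR f'_*\Omega_{Y'}^{p+r}[r]\quad\text{in }\Db(B)
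  \end{equation}
  which induces $[Z]_U$ on $\Ho^q(Y_U,\Omega_Y^p)$, up to sign, for every $q$ and every open $U\subseteq B$.
\end{lemma}

\begin{proof}
  Put $P:=Y\times Y'$, in which $Z$ has codimension $c=d_Y+r$. As $P$ is smooth, the local cohomology sheaves $\mathcal{H}^i_W(\Omega_P^c)$ vanish for $i<\operatorname{codim}W$. For $W=Z$ this gives
  \begin{equation}
    \label{eq:ext}
    \Ext^c_P(\cO_Z,\Omega_P^c)=\Hom_P\bigl(\cO_Z,\mathcal{H}^c_Z(\Omega_P^c)\bigr)\subseteq\Gamma\bigl(P,\mathcal{H}^c_Z(\Omega_P^c)\bigr)=\Ho^c_Z(P,\Omega_P^c).
  \end{equation}
  For $W=Z_{\mathrm{sing}}$ it shows that a local section of $\mathcal{H}^c_Z(\Omega_P^c)$ is zero as soon as it is zero outside $Z_{\mathrm{sing}}$. There $\cl(Z)$ is the image of $1\in\cO_Z$ under the Gysin morphism, which is $\cO_P$-linear. Hence $\cl(Z)$ is annihilated by the ideal sheaf of $Z$ everywhere. By \eqref{eq:ext} it comes from a morphism $\gamma\colon\cO_Z\to\Omega_P^c[c]$.

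  The morphisms $f\pr_1$ and $f'\pr_2$ agree on $Z$. So we can define $\phi_Z$ as the composition
  \begin{equation}
    \begin{aligned}
      \RR f_*\Omega_Y^p
      &\xrightarrow{\ \pr_1^*\ }\RR(f\pr_1)_*(\Omega_P^p\otimes\cO_Z)=\RR(f'\pr_2)_*(\Omega_P^p\otimes\cO_Z)\\
      &\xrightarrow{\ \wedge\gamma\ }\RR(f'\pr_2)_*\Omega_P^{p+c}[c]\longrightarrow\RR f'_*\Omega_{Y'}^{p+r}[r],
    \end{aligned}
  \end{equation}
  where the last arrow is the Gysin morphism of $\pr_2$. Let $x\in\Ho^q(Y_U,\Omega_Y^p)$. The class $\pr_1^*x\cup\cl(Z_U)$ on $Y_U\times Y'_U$ is supported on $Z_U$, which is closed in $Y\times Y'_U$. Up to sign, the first two arrows send $x$ to the extension of this class to $Y\times Y'_U$ given by excision. The last arrow pushes it forward to $Y'_U$. This is \eqref{eq:action}.
\end{proof}

\section{Hilbert schemes of points on surfaces}
\label{sec:hilb}
In Sections~\ref{subsec:diagonal} and~\ref{subsec:forms} the field is algebraically closed and $S$ is connected. Fix $n\geq1$, and put $H:=\Hilb^nS$ and $B:=S^{(n)}$. By Fogarty \cite{Fogarty}, $H$ is smooth, projective and irreducible of dimension $2n$. By Brian\c{c}on \cite{Briancon}, the subschemes of length $i$ supported at a given point of $S$ form an irreducible variety of dimension $i-1$; see \cite{EL} for a short proof.

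\subsection{A decomposition of the diagonal}
\label{subsec:diagonal}
The variety $B$ is the disjoint union of the strata $B_\nu$, consisting of the cycles $\sum_j\nu_jx_j$ with distinct $x_j$. The stratum $B_\nu$ is irreducible of dimension $2\ell(\nu)$, and we have the following two properties.
\begin{enumerate}
  \item[(a)] The fibres of $\mu$ over $B_\nu$ are products of punctual Hilbert schemes. They are thus irreducible of dimension $n-\ell(\nu)$.
  \item[(b)] The morphism $\pi_\nu$ is finite. It maps the open set of tuples of distinct points onto $B_\nu$, with the $G_\nu$-orbits as fibres. It maps all other tuples to strata $B_\rho$ with $\ell(\rho)<\ell(\nu)$.
\end{enumerate}
Let $D_\nu\subseteq H\times_BH$ and $Z_\nu\subseteq S^\nu\times_BH$ be the reduced closures of the parts lying over $B_\nu$. These parts are proper over the irreducible varieties $B_\nu$ and $\pi_\nu^{-1}(B_\nu)$ respectively, with irreducible fibres of constant dimension. So $D_\nu$ and $Z_\nu$ are irreducible, of dimensions $2n$ and $n+\ell(\nu)$.

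For $Y$ and $Y'$ among $H$ and the $S^\nu$, put
\begin{equation}
  A(Y,Y'):=\CH_{(d_Y+d_{Y'})/2}(Y\times_BY').
\end{equation}
These spaces contain the units and are closed under composition.

\begin{lemma}
  \label{lem:bases}
  We have $\dim Y\times_BY'\leq(d_Y+d_{Y'})/2$. Moreover:
  \begin{enumerate}
    \item[(i)] the classes $[D_\nu]$ form a basis of $A(H,H)$;
    \item[(ii)] the class $u_\nu:=[Z_\nu]$ is a basis of $A(S^\nu,H)$;
    \item[(iii)] taking graphs identifies $\QQ[G_\nu]$ with $A(S^\nu,S^\nu)$, and $A(S^\nu,S^\rho)=0$ for $\rho\neq\nu$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By (a) and (b), a non-empty fibre of $Y$ over a stratum $B_\tau$ has dimension at most $d_Y/2-\ell(\tau)$, with equality exactly when $Y$ is $H$ or $S^\tau$. Hence the part of $Y\times_BY'$ over $B_\tau$ has dimension at most $(d_Y+d_{Y'})/2$, with equality exactly when each of $Y$ and $Y'$ is $H$ or $S^\tau$. In those cases its closure is $D_\tau$, or $Z_\tau$, or the transpose of $Z_\tau$, or the union of the graphs of the elements of $G_\tau$. Finally, if a scheme has dimension at most $m$, its irreducible components of dimension $m$ form a basis of $\CH_m$.
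\end{proof}

Let $e_\nu\in A(S^\nu,S^\nu)$ be the average of the elements of $G_\nu$.

\begin{proposition}[de Cataldo--Migliorini]
  \label{prop:diagonal}
  There exist $v_\nu\in A(H,S^\nu)$ such that
  \begin{equation}
    \label{eq:identities}
    \sum_{\nu\vdash n}u_\nu v_\nu=\id_H,\qquad v_\nu u_\nu=e_\nu,\qquad v_\rho u_\nu=0\quad\text{for }\rho\neq\nu.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $u_\nu^{\mathrm{t}}\in A(H,S^\nu)$ be the transpose of $u_\nu$. By definition, $u_\nu u_\nu^{\mathrm{t}}$ is the pushforward to $H\times_BH$ of an intersection class of dimension $2n$ on $W:=Z_\nu\times_{S^\nu}Z_\nu$. The projection $W\to H\times_BH$ is finite because $\pi_\nu$ is, so $\dim W\leq2n$. The intersection is therefore proper, and every component of $W$ occurs with positive multiplicity \cite[Proposition~7.1]{Fulton}. The image of $W$ contains $D_\nu$ and lies over $\pi_\nu(S^\nu)$. By (b) we get
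  \begin{equation}
    u_\nu u_\nu^{\mathrm{t}}=a_\nu[D_\nu]+\sum_{\ell(\rho)<\ell(\nu)}a_{\nu,\rho}[D_\rho]\quad\text{with }a_\nu>0.
  \end{equation}
  This system is triangular, so the $u_\nu u_\nu^{\mathrm{t}}$ form a basis of $A(H,H)$. Write $\id_H=\sum_\nu c_\nu u_\nu u_\nu^{\mathrm{t}}$ and put $v_\nu:=c_\nu u_\nu^{\mathrm{t}}$. This gives the first identity. The third holds because $A(S^\nu,S^\rho)=0$.

  Since $Z_\nu$ is stable under $G_\nu$, we have $u_\nu e_\nu=u_\nu$. Thus $v_\nu u_\nu$ lies in $\QQ[G_\nu]e_\nu=\QQ e_\nu$, say $v_\nu u_\nu=b_\nu e_\nu$. The two identities already proved yield
  \begin{equation}
    u_\nu=\sum_{\rho\vdash n}u_\rho v_\rho u_\nu=b_\nu u_\nu.
  \end{equation}
  As $u_\nu\neq0$ by Lemma~\ref{lem:bases}(ii), we conclude that $b_\nu=1$.
\end{proof}

\subsection{Direct images of differential forms}
\label{subsec:forms}
We have $d_H-d_{Z_\nu}=r(\nu)$. Restricting the morphisms $\phi_{Z_\nu}$ of Lemma~\ref{lem:lift} to the invariant summands, and shifting, we obtain
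\begin{equation}
  \Phi^p\colon\bigoplus_{\nu\vdash n}\bigl(\pi_{\nu,*}\Omega_{S^\nu}^{p-r(\nu)}\bigr)^{G_\nu}[-r(\nu)]\to\RR\mu_*\Omega_H^p.
\end{equation}

\begin{theorem}
  \label{thm:direct-image}
  For every $p$, the morphism $\Phi^p$ is an isomorphism in $\Db(B)$.
\end{theorem}

\begin{proof}
  It suffices to show that $\Phi^p$ is bijective on hypercohomology over every open $U\subseteq B$. Summed over $p$, the induced map is
  \begin{equation}
    \sum_{\nu\vdash n}(u_\nu)_U\colon\bigoplus_{\nu\vdash n}\Hdg(S^\nu_U)^{G_\nu}\to\Hdg(H_U),
  \end{equation}
  up to a sign on each bigraded piece of each summand of the source. By Theorem~\ref{thm:CR}(ii), $(e_\nu)_U$ is the projector onto the invariants. The last two identities in \eqref{eq:identities} then show that the map is injective. The first, together with $u_\nu=u_\nu e_\nu$, shows that it is surjective.
\end{proof}

\subsection{Hochschild--Serre cohomology}
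Now let $S$ be any smooth projective surface over $\field$. For a line bundle $L$ on $S$, the equivariant line bundle $L^{\boxtimes n}$ descends to a line bundle $L^{(n)}$ on $S^{(n)}$, and we put $L_n:=\mu^*L^{(n)}$. We first recover \cite[Corollary~3.22]{BFK}.

\begin{corollary}
  \label{cor:HH-hilb}
  For every line bundle $L$ on $S$,
  \begin{equation}
    \label{eq:HH-hilb}
    \bigoplus_{n\geq0}\HH_*(\Hilb^nS,L_n)t^n\cong\Sym^\bullet\Bigl(\bigoplus_{i\geq1}\HH_*(S,L^{\otimes i})t^i\Bigr).
  \end{equation}
\end{corollary}

\begin{proof}
  In each bidegree the claim is an equality of finite dimensions, so we may assume that $\field$ is algebraically closed. Both sides turn disjoint unions of surfaces into tensor products, because $\Hilb^n(S'\sqcup S'')=\coprod_{a+b=n}\Hilb^aS'\times\Hilb^bS''$. So we may also assume that $S$ is connected.

  Shifting $\Phi^p$ by $p$ and summing over $p$ gives $\RR\mu_*\forms_H\cong\bigoplus_\nu(\pi_{\nu,*}\forms_{S^\nu})^{G_\nu}$. There are $G_\nu$-equivariant isomorphisms
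  \begin{equation}
    \forms_{S^\nu}\cong\forms_S^{\boxtimes\ell}\quad\text{and}\quad\pi_\nu^*L^{(n)}\cong L^{\otimes\nu_1}\boxtimes\dots\boxtimes L^{\otimes\nu_\ell},
  \end{equation}
  the first given by the wedge product. We tensor with $L^{(n)}$ and take cohomology. By \eqref{eq:HKR} and the projection formula,
  \begin{equation}
    \HH_*(H,L_n)\cong\bigoplus_{\nu\vdash n}\Ho^*(S^\nu,E_{\nu_1}\boxtimes\dots\boxtimes E_{\nu_\ell})^{G_\nu},\quad\text{where }E_i:=\forms_S\otimes L^{\otimes i}.
  \end{equation}
  Since $\Ho^*(S,E_i)\cong\HH_*(S,L^{\otimes i})$, Lemma~\ref{lem:sym} finishes the proof.
\end{proof}

We can now prove Theorem~\ref{thm:A}.

\begin{corollary}
  \label{cor:HS-hilb}
  The isomorphism \eqref{eq:A} holds for every $k\in\ZZ$.
\end{corollary}

\begin{proof}
  The Hilbert--Chow morphism is crepant, that is, $\omega_{\Hilb^nS}\cong(\omega_S)_n$; see \cite[\S7.4]{BK}. Take $L=\omega_S^{\otimes(k-1)}$ in \eqref{eq:HH-hilb}, and shift the coefficient of $t^n$ on both sides by $2n(k-1)$. This shift is even and additive in $n$, so it commutes with $\Sym^\bullet$. By \eqref{eq:HS-HH} it turns $\HH_*(\Hilb^nS,L_n)$ into $\HS_k(\Hilb^nS)$, and $\HH_*(S,L^{\otimes i})$ into $\HS_{1+(k-1)i}(S)$.
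\end{proof}

\begin{remark}
  Without summing over $p$, Theorem~\ref{thm:direct-image} gives
  \begin{equation}
    \label{eq:hodge}
    \Ho^q(H,\Omega_H^p\otimes L_n)\cong\bigoplus_{\nu\vdash n}\Ho^{q-r(\nu)}\bigl(S^\nu,\Omega_{S^\nu}^{p-r(\nu)}\otimes\pi_\nu^*L^{(n)}\bigr)^{G_\nu}.
  \end{equation}
  This is the formula for twisted Hodge groups proposed in \cite[Conjecture~E]{BFK} and first proved in \cite{Fu}.
\end{remark}

\begin{example}
  Let $S=\mathbb{P}^2$, $n=2$ and $L=\omega_S^\vee$. The partition $(1,1)$ contributes to \eqref{eq:hodge} only for $q=0$. Hence $\Ho^1(H,\bigwedge^{4-p}\mathrm{T}_H)\cong\Ho^0(\mathbb{P}^2,\Omega^{p-1}_{\mathbb{P}^2}(6))$. For $p=1,2,3$ the dimensions are $28$, $35$ and $10$, in agreement with the calculation in \cite[\S4.2]{BFK}.
\end{example}

\section{Symmetric quotient stacks}
\label{sec:stack}
In this section we prove Theorem~\ref{thm:C}. Neither correspondences nor the isomorphism \eqref{eq:HKR} are used.

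\subsection{Restriction to fixed loci}
Let a finite group $G$ act on a smooth proper variety $M$. For $g\in G$, denote its centraliser by $\mathrm{C}(g)$, its graph by $\Gamma_g\subseteq M\times M$, and the inclusion of its fixed locus, which is smooth, by $j\colon M^g\to M$.

\begin{proposition}
  \label{prop:fixed}
  For every $E\in\Db([M/G])$ we have
  \begin{equation}
    \label{eq:fixed}
    \HH_*([M/G],E)\cong\bigoplus_{[g]}\Ho^*(M^g,\cC_{M^g}\otimes\LL j^*E)^{\mathrm{C}(g)},
  \end{equation}
  where the sum is over conjugacy classes, and $\mathrm{C}(g)$ acts on $\cC_{M^g}$ through its action on $M^g$.
\end{proposition}

\begin{proof}
  The base change of the diagonal of $[M/G]$ to $M\times M$ is $\coprod_g\Gamma_g\to M\times M$, and $h\in G$, acting diagonally, carries $\Gamma_g$ to $\Gamma_{hgh^{-1}}$. As taking invariants is exact, \eqref{eq:HH} becomes
  \begin{equation}
    \HH_*([M/G],E)\cong\bigoplus_{[g]}\Ho^*(M,\LL\Delta_M^*\cO_{\Gamma_g}\otimes E)^{\mathrm{C}(g)}.
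  \end{equation}
  The graph $\Gamma_g$ contains the diagonal of $M^g$. Restriction of functions, followed by the base change morphism, gives
  \begin{equation}
    \theta\colon\LL\Delta_M^*\cO_{\Gamma_g}\to\LL\Delta_M^*(j\times j)_*\Delta_{M^g,*}\cO_{M^g}\to j_*\cC_{M^g}
  \end{equation}
  in the $\mathrm{C}(g)$-equivariant derived category of $M$. By the projection formula it is enough to show that $\theta$ is an isomorphism.

  Both sides are supported on $M^g$. We may therefore forget the group action, assume that $\field$ is algebraically closed, and complete at a closed point of $M^g$. Since $g$ has finite order, there are formal coordinates $x_1,\dots,x_d$ with $g^*x_i=\zeta_ix_i$. Order them so that $\zeta_i=1$ exactly for $i\leq m$, and let $y_i$ be the same coordinates on the second factor. The graph $\Gamma_g$ is resolved by the Koszul complex on $(y_i-\zeta_ix_i)_{i\leq d}$, and the diagonal in $M^g\times M^g$ by the one on $(y_i-x_i)_{i\leq m}$. Restriction of functions lifts to the map which kills all coordinates and Koszul generators of index greater than $m$. Setting $y=x$ identifies $\theta$ with
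  \begin{equation}
    \bigwedge\nolimits^\bullet(\field^m)\otimes_\field\operatorname{Kos}\bigl(\field[[x_1,\dots,x_d]];((1-\zeta_i)x_i)_{i>m}\bigr)
    \to\bigwedge\nolimits^\bullet(\field^m)\otimes_\field\field[[x_1,\dots,x_m]],
  \end{equation}
  the identity of the exterior algebra (with zero differential) tensored with the augmentation. This is a quasi-isomorphism because $1-\zeta_i\neq0$ for $i>m$.
\end{proof}

\subsection{Hochschild homology with coefficients and Hochschild--Serre cohomology}
Let $X$ be a smooth proper variety over $\field$.

\begin{theorem}
  \label{thm:stack}
  The isomorphism \eqref{eq:C1} holds for every $F\in\Db(X)$.
\end{theorem}

\begin{proof}
  We apply Proposition~\ref{prop:fixed} to the action of $\sym_n$ on $X^n$. A permutation $g$ of cycle type $\nu$ has fixed locus $X^\nu$, on which $F^{\boxtimes n}$ restricts to $F^{\otimes\nu_1}\boxtimes\dots\boxtimes F^{\otimes\nu_\ell}$. Its centraliser is $(\prod_a\ZZ/\nu_a\ZZ)\rtimes G_\nu$. The factor $\ZZ/\nu_a\ZZ$ acts trivially on $X^\nu$, hence on $\cC_{X^\nu}$, and it rotates the tensor factors of $F^{\otimes\nu_a}$. Taking its invariants thus replaces $F^{\otimes\nu_a}$ by $F^{\langle\nu_a\rangle}$.

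  The $\ell$th external power of a locally free resolution of the diagonal of $X$ is a $G_\nu$-equivariant resolution of the diagonal of $X^\nu$. So $\cC_{X^\nu}\cong\cC_X^{\boxtimes\ell}$ equivariantly, and the summand of \eqref{eq:fixed} for $g$ is
  \begin{equation}
    \Ho^*(X^\nu,E_{\nu_1}\boxtimes\dots\boxtimes E_{\nu_\ell})^{G_\nu},\quad\text{where }E_i:=\cC_X\otimes F^{\langle i\rangle}.
  \end{equation}
  We conclude by Lemma~\ref{lem:sym}.
\end{proof}

\begin{corollary}
  \label{cor:HS-stack}
  The isomorphism \eqref{eq:C2} holds for every $k\in\ZZ$.
\end{corollary}

\begin{proof}
  A transposition acts on $\omega_{X^n}\cong\omega_X^{\boxtimes n}$ as $(-1)^{d_X}$ times the exchange of two factors. This is the Koszul sign for $\omega_X[d_X]$, so $\omega_{[\Sym^nX]}[nd_X]\cong(\omega_X[d_X])^{\{n\}}$. Put $F:=(\omega_X[d_X])^{\otimes(k-1)}$. By \eqref{eq:HS-HH}, the left-hand sides of \eqref{eq:C1} and \eqref{eq:C2} then agree.

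  As $F$ is a shifted line bundle, an $i$-cycle acts on $F^{\otimes i}$ by the scalar $(-1)^{(i-1)(k-1)d_X}$. If $i$ is even and $(k-1)d_X$ is odd, then $F^{\langle i\rangle}=0$. Otherwise $F^{\langle i\rangle}=F^{\otimes i}$, and $\HH_*(X,F^{\otimes i})\cong\HS_{1+(k-1)i}(X)$ by \eqref{eq:HS-HH}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL}
R.~Anno, V.~Baranovsky and T.~Logvinenko.
\emph{The Hochschild homology of a noncommutative symmetric quotient stack}.
arXiv:2512.25039.

\bibitem{ACH}
D.~Arinkin, A.~C\u{a}ld\u{a}raru and M.~Hablicsek.
\emph{Formality of derived intersections and the orbifold HKR isomorphism}.
J. Algebra 540 (2019), 100--120.

\bibitem{Baranovsky}
V.~Baranovsky.
\emph{Orbifold cohomology as periodic cyclic homology}.
Internat. J. Math. 14 (2003), 791--812.

\bibitem{BFK}
P.~Belmans, L.~Fu and A.~Krug.
\emph{Hochschild cohomology of Hilbert schemes of points on surfaces}.
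arXiv:2309.06244.

\bibitem{Briancon}
J.~Brian\c{c}on.
\emph{Description de $\mathrm{Hilb}^n\,\mathbb{C}\{x,y\}$}.
Invent. Math. 41 (1977), 45--89.

\bibitem{BKR}
T.~Bridgeland, A.~King and M.~Reid.
\emph{The McKay correspondence as an equivalence of derived categories}.
J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem{BK}
M.~Brion and S.~Kumar.
\emph{Frobenius splitting methods in geometry and representation theory}.
Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem{dCM02}
M.~A.~de Cataldo and L.~Migliorini.
\emph{The Chow groups and the motive of the Hilbert scheme of points on a surface}.
J. Algebra 251 (2002), 824--848.

\bibitem{dCM04}
M.~A.~de Cataldo and L.~Migliorini.
\emph{The Chow motive of semismall resolutions}.
Math. Res. Lett. 11 (2004), 151--170.

\bibitem{CR}
A.~Chatzistamatiou and K.~R\"ulling.
\emph{Higher direct images of the structure sheaf in positive characteristic}.
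Algebra Number Theory 5 (2011), 693--775. (The results quoted hold over any perfect field.)

\bibitem{ElZein}
F.~El Zein.
\emph{Complexe dualisant et applications \`a la classe fondamentale d'un cycle}.
M\'em. Soc. Math. France 58 (1978).

\bibitem{EL}
G.~Ellingsrud and M.~Lehn.
\emph{Irreducibility of the punctual quotient scheme of a surface}.
Ark. Mat. 37 (1999), 245--254.

\bibitem{ES}
G.~Ellingsrud and S.~A.~Str\o mme.
\emph{An intersection number for the punctual Hilbert scheme of a surface}.
Trans. Amer. Math. Soc. 350 (1998), 2547--2552.

\bibitem{Fogarty}
J.~Fogarty.
\emph{Algebraic families on an algebraic surface}.
Amer. J. Math. 90 (1968), 511--521.

\bibitem{Fu}
L.~Fu.
\emph{Twisted Hodge groups and deformation theory of Hilbert schemes of points on surfaces via Hodge modules}.
arXiv:2412.09975.

\bibitem{Fulton}
W.~Fulton.
\emph{Intersection theory}.
Second edition, Springer, 1998.

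\bibitem{GS}
L.~G\"ottsche and W.~Soergel.
\emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}.
Math. Ann. 296 (1993), 235--245.

\bibitem{Haiman}
M.~Haiman.
\emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}.
J. Amer. Math. Soc. 14 (2001), 941--1006.

\bibitem{Nordstrom}
V.~Nordstr\"om.
\emph{A decomposition theorem for the Hochschild homology of symmetric powers of a dg category}.
arXiv:2511.03269.

\bibitem{Yekutieli}
A.~Yekutieli.
\emph{The continuous Hochschild cochain complex of a scheme}.
Canad. J. Math. 54 (2002), 1319--1337.

\end{thebibliography}

\end{document}
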